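\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\PMod}{\mathrm{PMod}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\IN}{\mathrm{IN}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\act}{\curvearrowright}

\begin{document}

\title[Doubles of mapping class groups]{Doubles of mapping class groups and a sharp condition for orbit equivalence rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be a finite index subgroup of the mapping class group of a non-exceptional surface of complexity $\xi$. We prove that a free probability-measure-preserving action of $\Delta\ast_A\Delta$ which is aperiodic on $A$ is orbit equivalence superrigid, provided that $A\cap\gamma A\gamma^{-1}$ contains no copy of $\FF_2\times\ZZ^{\xi-2}$ for $\gamma\in\Delta\setminus A$. The exponent is optimal in genus at most two.
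\end{abstract}

\maketitle

\section{Introduction}

An action of a countable group is superrigid for orbit equivalence if the partition into orbits determines both the group and the action. Kida \cite{kida-mer} proved rigidity of this kind for mapping class groups. In \cite{kida-ama} he extended it to amalgamated free products of rigid groups with property (T), over a subgroup equal to its own left-quasi-normalizer.

In \cite[Theorem 1.1]{kida-ex}, Kida treated the double $\Delta\ast_A\Delta$ of a finite index subgroup $\Delta$ of the extended mapping class group $\Mod^*(S)$. Here $S$ is a connected, compact, orientable surface of genus $g$ with $p$ boundary components. He proved superrigidity of the actions that are aperiodic on $A$ in two cases. In the first, $A$ is almost malnormal. In the second, $3g+p\geq 7$, $(g,p)\neq(2,1)$, and for each $\gamma\in\Delta\setminus A$ the group $A\cap\gamma A\gamma^{-1}$ is amenable and of infinite index in $A$. We know of no later extension of that theorem. The aim of this paper is to find out how large these intersections may be.

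We write \emph{p.m.p.}\ for probability-measure-preserving and \emph{OE} for orbit equivalent. A p.m.p.\ action is \emph{aperiodic} if all finite index subgroups act ergodically. We put $\xi=\xi(S)=3g+p-3$ and denote by $\FF_2$ the free group of rank two. Throughout the paper we assume
\[\xi\geq 2\quad\text{and}\quad (g,p)\neq(1,2),(2,0).\]

\begin{thm}\label{thm-main}
Let $\Delta$ be a finite index subgroup of $\Mod^*(S)$, and let $A$ be a proper subgroup of $\Delta$ with the following property:
\begin{enumerate}
\item[$(\ast)$] For each $\gamma\in\Delta\setminus A$, the group $A\cap\gamma A\gamma^{-1}$ has no subgroup isomorphic to $\FF_2\times\ZZ^{\xi-2}$.
\end{enumerate}
Put $\Gamma=\Delta\ast_A\Delta$. Let $\Gamma\act(X,\mu)$ be an essentially free p.m.p.\ action whose restriction to $A$ is aperiodic. If it is OE to an essentially free p.m.p.\ action of a countable group $\Lambda$, then the OE cocycle is cohomologous to an isomorphism from $\Gamma$ onto $\Lambda$, and the two actions are conjugate.
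\end{thm}

Both of Kida's cases satisfy $(\ast)$. The condition on the index of the intersections and the additional restriction on $S$ are removed, and for $\xi\geq3$ the intersections need not be amenable. For instance, $(\ast)$ holds for the following subgroups.
\begin{itemize}
\item Every amenable subgroup of $\Delta$.
\item Every subgroup of $\Delta$ containing no $\ZZ^{\xi-1}$. When $\xi\geq 3$, this includes all free subgroups and all word-hyperbolic subgroups.
\item Every subgroup of $\Delta$ contained in the Torelli group, when $S$ is closed. Indeed, abelian subgroups of the Torelli group have rank at most $2g-3<\xi-1$ by \cite{vautaw}.
\end{itemize}
In particular, $A$ may be normal in $\Delta$. One would like to drop $(\ast)$ altogether. In low genus this is impossible, and the exponent cannot even be raised by one.

\begin{thm}\label{thm-sharp}
Suppose $g\leq 2$. There exist a finite index subgroup $\Delta$ of $\Mod^*(S)$ and a subgroup $A$ of infinite index in $\Delta$ such that
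\begin{enumerate}
\item[(i)] for each $\gamma\in\Delta\setminus A$, the group $A\cap\gamma A\gamma^{-1}$ has infinite index in $A$ and contains no $\FF_2\times\ZZ^{\xi-1}$; and
\item[(ii)] some essentially free p.m.p.\ action of $\Delta\ast_A\Delta$, aperiodic on $A$, is OE to an essentially free action of a group that is not finitely generated.
\end{enumerate}
\end{thm}

Kida's proof passes through coupling rigidity with respect to the automorphism group of the Bass--Serre tree. We do not use that property. We show instead that, under a measure equivalence cocycle, $\Delta$ preserves a vertex or at most two ends of the tree, and we then untwist the OE cocycle on each vertex group separately. One step is a rigidity statement for cocycles from $\Delta$ into $\Mod^*(S)$ with amenable kernel (Proposition \ref{prop-std}). For trivial kernel it is due to Gurieva \cite{gurieva}. We give a different proof, whose counting argument is also needed elsewhere.

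Section \ref{sec-gpd} collects facts on groupoids acting on trees and on surfaces. In Section \ref{sec-closed} we show that certain sets of curves do not separate the curve graph. This is applied in Section \ref{sec-elem} to prove the fixed point theorem. Theorem \ref{thm-main} is proved in Section \ref{sec-oe}, except for an additional argument needed when $A$ is co-amenable, which occupies Section \ref{sec-coam}. Theorem \ref{thm-sharp} is proved in Section \ref{sec-ex}.

\section{Discrete measured groupoids}\label{sec-gpd}

\subsection{Terminology}

We follow \cite[Section 2]{kida-ex}. Let $G\act Z$ be a p.m.p.\ action of a countable group. By a \emph{subgroupoid} we mean a Borel subgroupoid $\cS$ of the restriction of $G\ltimes Z$ to a set of positive measure. It is \emph{finite}, resp.\ of \emph{infinite type}, if almost all its fibers are finite, resp.\ infinite. Being of infinite type passes to restrictions and to kernels of homomorphisms into finite groups. Given a cocycle $\rho$, a map $\varphi$ is \emph{$\cS$-invariant} if $\rho(\gamma,z)\varphi(z)=\varphi(\gamma z)$ for a.e.\ $(\gamma,z)\in\cS$. A property holds \emph{locally} if it holds on each piece of some countable Borel partition. Null sets are ignored.

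We write $M(K)$ for the space of probability measures on $K$. For a hyperbolic graph $Y$, we write $\partial_2Y$ for the space of subsets of $\partial Y$ with one or two points.

Suppose that $\rho\colon\cS\to G'$ admits an invariant map into a Borel $G'$-space that is amenable for every quasi-invariant measure. Pulling back Reiter functions gives asymptotically invariant maps into $M(G')$. We use two standard consequences (see \cite{ar}): there is an invariant map into $M(K)$ for every compact metrizable $G'$-space $K$, and $\cS$ is amenable if $\ker\rho$ is amenable.

The \emph{finite part} of a measure-preserving action on a $\sigma$-finite measure space is the essential union of its invariant sets of finite measure. It does not change on passing to a finite index subgroup.

\subsection{Invariant maps associated to the tree}\label{subsec-tree}

Let $A$ be a subgroup of infinite index in $\Delta$. Condition $(\ast)$ forces this for proper $A$, since finite index subgroups of $\Delta$ contain $\FF_2\times\ZZ^{\xi-1}$. Let $T$ be the Bass--Serre tree of $\Gamma=\Delta_1\ast_A\Delta_2$, where $\Delta_i$ is a copy of $\Delta$ fixing the vertex $v_i$. Let $\pi\colon\Gamma\to\Delta$ be the homomorphism that is the identity on both copies. It maps each vertex stabilizer isomorphically onto $\Delta$. Its kernel $F$ is a non-abelian free group acting freely on $T$ with two orbits of vertices. The \emph{label} of the edge $\gamma A$ is $\pi(\gamma)A\in\Delta/A$. We give $\overline T=V(T)\cup\partial T$ the compact topology generated by the half-trees.

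Let $\rho\colon G\times Z\to\Gamma$ be a cocycle and $H$ a subgroup of $G$. Define $T_H(z)$ to be the set of vertices $v$ such that $(z,v)$ lies in the finite part of the skew product $H\act Z\times V(T)$. It is the union of the $H$-invariant maps into finite sets of vertices, and so is a subtree or is empty. We call $H$ \emph{elliptic} at $z$ if $T_H(z)\neq\emptyset$. On the set of such $z$ there is an invariant vertex, obtained from barycenters, since $\Gamma$ preserves the two types of vertices.

Where $H$ is not elliptic, each invariant map into $M(\overline T)$ is supported on at most two ends, because otherwise it yields an invariant finite set of vertices (see \cite[Section 4.2]{kida-ex}). On that set there is thus a largest invariant finite set of ends $E_H(z)$. It has at most two points, and it is non-empty if $H$ is amenable. We call $H$ \emph{elementary} if at a.e.\ $z$ it is elliptic or $E_H(z)\neq\emptyset$. We shall use the following facts.
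\begin{enumerate}
\item[(T1)] The element $\rho(\gamma,z)$ carries $T_H(z)$ and $E_H(z)$ to $T_{\gamma H\gamma^{-1}}(\gamma z)$ and $E_{\gamma H\gamma^{-1}}(\gamma z)$.
\item[(T2)] If $E$ is an $H$-invariant finite set of ends, then $T_H$ contains every ray from a vertex of $T_H$ to a point of $E$.
\item[(T3)] Where two $H$-invariant subtrees are disjoint, the shortest path joining them lies in $T_H$. Hence, if $H$ and $H'$ commute and are elliptic, then $T_H\cap T_{H'}\neq\emptyset$.
\item[(T4)] Suppose that $\rho$ maps $\cS$ into $F$ with finite kernel. If $\cS$ has an invariant vertex, then it is finite. If it has an invariant map into $M(\overline T)$, then it is amenable.
\end{enumerate}
The first three follow from the definitions. The last holds because $F$ acts freely on $V(T)$ and amenably on $\partial_2T$ (\cite[Corollary 3.4]{kida-ex}).

The next lemma is a variant of results of Adams \cite{adams} and Monod--Shalom \cite{ms}. It is needed only in Section \ref{sec-coam}.

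\begin{lem}\label{lem-commute}
Let $H$ and $H'$ be commuting subgroups of $G$. Suppose that $H'$ is non-amenable and that $\rho$ maps $H'\ltimes Z$ into $F$ with finite kernel. Then $H$ is elliptic a.e.
\end{lem}

\begin{proof}
The set $U$ on which $H$ is not elliptic is invariant under $H$ and $H'$. Suppose that it is non-null, and fix a vertex $v$. The kernel $e^{-d}$ on $V(T)$ is positive definite. So there are a unitary representation $\mathscr K$ of $\Gamma$ and a total equivariant family of vectors $\eta_w$ with $\langle\eta_w,\eta_{w'}\rangle=e^{-d(w,w')}$.

If $\inf_{h\in H}\int_Ue^{-d(v,\rho(h,z)v)}\,dz>0$, then $L^2(U,\mathscr K)$ contains a non-zero $H$-invariant vector $\eta$. Where $\eta(z)\neq0$, the vertices $w$ at which $|\langle\eta(z),\eta_w\rangle|$ exceeds half its supremum form an invariant bounded set. Its center is an invariant simplex, contrary to the choice of $U$. Hence there are $h_n\in H$ such that $f_n(z)=\rho(h_n,z)^{-1}v$ satisfies $d(v,f_n)\to\infty$ in measure on $U$.

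For $\gamma\in H'$ we have
\[d(\rho(\gamma,z)f_n(z),f_n(\gamma z))=d(\rho(\gamma,h_nz)v,v),\]
and the distribution of this function does not depend on $n$. Therefore any weak$^*$ cluster point of the maps $z\mapsto\delta_{f_n(z)}$ is an $H'$-invariant map from $U$ into $M(\overline T)$. By (T4), $H'\ltimes U$ is amenable. The action preserves a finite measure, so $H'$ is amenable, a contradiction.
\end{proof}

\subsection{Canonical reduction systems}

By a curve we mean an isotopy class of essential simple closed curves. Two curves \emph{cross} if their intersection number is non-zero. A \emph{multicurve} is a possibly empty set $\sigma$ of pairwise disjoint curves, and $S_\sigma$ is the surface cut along it. The word \emph{component} will exclude pairs of pants.

Let $\Mod(S;3)$ be the group of orientation-preserving mapping classes acting trivially on $H_1(S;\ZZ/3\ZZ)$. We recall the following from \cite{ivanov}. An element of $\Mod(S;3)$ preserving a finite set of curves fixes each of them. If it preserves $\sigma$, then it preserves each component of $S_\sigma$ and induces there a mapping class which is trivial or of infinite order. If all these classes are trivial, then it is a multitwist about $\sigma$.

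Let $\rho_0\colon G\times Z\to\Mod^*(S)$ be a cocycle with arbitrary kernel. For a subgroupoid $\cS$, put $\cS^0=\cS\cap\rho_0^{-1}(\Mod(S;3))$. Locally, there is a set of curves fixed by all values of $\rho_0$ on $\cS^0$, such that no further curve is fixed on a subset of positive measure (\cite{kida-mcg}; see \cite[Lemma 3.9]{hh} for arbitrary cocycles). The fixed curves crossing no fixed curve form the \emph{canonical reduction system} $\tau$ of $\cS$.

On each component $Q$ of $S_\tau$, either $\cS^0$ acts trivially, or it fixes no curve and $Q$ is called \emph{irreducible}. After refining the partition, an irreducible $Q$ either admits an $\cS^0$-invariant map into $M(\PMF(Q))$, or admits none on any set of positive measure. It is called \emph{IA} in the first case and \emph{IN} in the second. These data are measurable functions of $z$ and are unchanged by restriction. For $\cS=H\ltimes Z$ they are equivariant as in (T1).

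The following is Kida's theory \cite{kida-mcg}. We recall the proofs because we allow a kernel.

\begin{lem}\label{lem-red}
The following assertions hold locally.
\begin{enumerate}
\item[(i)] If $\cS<\cS'$, then each IN component of $\cS$ lies in an IN component of $\cS'$.
\item[(ii)] If $N$ is an amenable normal subgroup of $H<G$, then $(N\ltimes Z)^0$ acts trivially on the IN components of $H\ltimes Z$.
\item[(iii)] If $\cS\cap\ker\rho_0$ is amenable, then so is the normal subgroupoid of $\cS^0$ acting trivially on all IN components of $\cS$.
\end{enumerate}
\end{lem}

\begin{proof}
We use these facts from \cite{kida-mcg} about the curve complex $\cC(Q)$. The mapping class group of $Q$ acts amenably on $\partial_2\cC(Q)$. There are equivariant Borel maps from non-minimal foliations to non-empty multicurves, from minimal foliations to $\partial\cC(Q)$, and from distinct triples in $\partial\cC(Q)$ to non-empty finite sets of curves. So on an IA component, invariant measures are carried by minimal foliations, and there is a largest invariant map into $\partial_2\cC(Q)$. Conversely, an invariant map into $\partial_2\cC(Q)$ gives one into $M(\PMF(Q))$.

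(i) Let $Q$ be IN for $\cS$. Curves fixed by $\cS'^0$ are fixed by $\cS^0$ and hence miss $Q$. Thus $Q$ lies in an irreducible component $Q'$ of $\cS'$. Suppose that $Q'$ is IA. Then $Q\neq Q'$, so $\cS^0$ fixes a curve $b$ of $Q'$ as well as a measure on the minimal foliations of $Q'$. Such a foliation, scaled to have intersection number one with $b$, determines together with $b$ a point of the Teichm\"uller space of $Q'$ (\cite{gm}). The torsion-free group induced on $Q'$ by its stabilizer in $\Mod(S;3)$ acts freely and properly on that space. We obtain an invariant probability measure on this group, and hence an invariant non-empty finite subset. So $\cS^0$ is locally trivial on $Q'$, which is absurd.

(ii) Let $Q$ be IN for $H$. The canonical reduction system of $N$ is $H$-invariant, so $Q$ lies in one of its components $Q'$. Suppose that $Q'$ is irreducible for $N$. Since $N$ locally fixes $\partial Q$, we have $Q'=Q$, and this component is IA for $N$ by amenability. The largest $N$-invariant map into $\partial_2\cC(Q)$ is $H$-invariant by normality. This contradicts the choice of $Q$.

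(iii) This subgroupoid maps to the product of the mapping class groups of the IA components $Q$. The kernel is amenable because $\rho_0$ sends it into a group of multitwists. There is an invariant map into the amenable space $\prod_Q\partial_2\cC(Q)$, and the assertion follows.
\end{proof}

\section{Closed sets of curves}\label{sec-closed}

For a multicurve $\sigma$, let $\Lk(\sigma)$ be the graph whose vertices are the curves of $S_\sigma$, with edges given by disjointness. Suppose $|\sigma|=\xi-2$. If $S_\sigma$ has two components, then $\Lk(\sigma)$ is the complete bipartite graph on two infinite sets. Otherwise it is the curve graph of the five-holed sphere or of the two-holed torus, and these two graphs are isomorphic (\cite{luo}).

\begin{defn}
A set $C$ of curves is \emph{closed} if for each multicurve $\sigma\subset C$ with $|\sigma|=\xi-2$, every vertex of $\Lk(\sigma)$ having two neighbors in $C\cap\Lk(\sigma)$ belongs to $C$.
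\end{defn}

\begin{prop}\label{prop-closed}
The complement of a proper closed set spans a connected subgraph of the curve graph of $S$.
\end{prop}

We first prove a local statement. The spirals in its proof are closely related to Wright's description \cite{wright} of the sphere of radius two in the curve graph of the five-holed sphere.

\begin{lem}\label{lem-local}
Let $|\sigma|=\xi-2$. Let $C$ be a proper set of vertices of $\Lk(\sigma)$ such that each vertex outside $C$ has at most one neighbor in $C$. Then the complement of $C$ is connected, and each edge contained in $C$ has an endpoint with a neighbor outside $C$.
\end{lem}

\begin{proof}
In the bipartite case, $C$ has at most one vertex on each side, and the lemma is clear. We therefore work on the five-punctured sphere, where a curve is identified with the arc joining the two punctures that it encloses. Write $a\perp c$ if the curves $a$ and $c$ have intersection number two. With this relation, the neighbors of $c$ form a Farey graph.

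Let $m_0,m_1,m_2$ be a triangle of that graph, with indices read modulo $3$. We claim that the curves $a\perp c$ adjacent to one of the $m_i$ can be listed as $(a_j)_{j\in\ZZ}$, so that $a_j$ is adjacent to $m_j$ and to $a_{j+1}$.

Indeed, draw the arc $c$ as a short horizontal segment at the origin. Put the other three punctures at the cube roots of unity, so that the arcs $m_i$ are the sides of their triangle. The arcs in question spiral from an endpoint of $c$, at angle $k\pi$, to a vertex of the triangle, at lifted angle $2n\pi/3$. They are classified by their total angle $j\pi/3$, where $j=2n-3k$. Each is disjoint from the side opposite to its terminal vertex, and arcs with consecutive values of $j$ are disjoint. This proves the claim. We call $(a_j)$ a \emph{spiral about $c$}.

Let $L$ be a connected component of the complement of $C$. Call an edge \emph{good} if it has a vertex in $L$, or if it can be written as $\{c,m\}\subset C$ so that $m$ has a neighbor $a\in L$ with $a\perp c$. It suffices to show that all edges are good. Edges are pants decompositions, and the pants graph is connected (\cite{ht}). So we need only check that elementary moves preserve goodness.

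Consider an edge $\{a,m\}$ with $a\in L$. The only move to examine is one to $\{b,m\}$ with $m\in C$ and $b\perp a$. If $b\in C$, then the new edge is good. If $b\notin C$, take a spiral about $b$ with $m_0=m$ and $a_0=a$. Both $a$ and $b$ already have the neighbor $m\in C$. Hence the path $a,a_1,m_1,b$ avoids $C$, and $b\in L$.

Now consider a good edge $\{c,m\}\subset C$, with $a$ as in the definition. Given any neighbor $m_1\perp m$ of $c$, take a triangle containing $m_0=m$ and $m_1$, and the spiral about $c$ with $a_0=a$. We have
\begin{equation}\label{eq-spiral}
a_j\in L\ \text{ and }\ m_j\in C\quad\Longrightarrow\quad a_{j\pm1}\in L.
\end{equation}
Thus $a_1\in L$, so $m_1\in L\cup C$ and $\{c,m_1\}$ is good. It remains to treat a move to $\{c',m\}$ with $c'\perp c$. If $m_1\in L$ for some choice of $m_1$, then the argument just given applies with $c$ and $m$ exchanged. Otherwise $m_0,m_1,m_2\in C$, and (\ref{eq-spiral}) puts every $a_j$ in $L$. In particular $c'\in L$.
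\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-closed}]
Let $C$ be proper and closed, and let $L$ be a connected component of its complement. Say that a pants decomposition $P$ is \emph{near} $L$ if it meets $L$, or if $P\subset C$ and some curve of $L$ crosses only one curve of $P$.

Let $P$ be near $L$, and let $P'$ be a pants decomposition such that $\tau=P\cap P'$ has $\xi-1$ curves. If $\tau\not\subset C$, then $\tau$ meets $L$. If $\tau\subset C$, then $\Lk(\sigma)$ meets $L$ for some $\sigma\subset\tau$ with $\xi-2$ curves, and we apply Lemma \ref{lem-local} to the edge $P'\setminus\sigma$. In both cases $P'$ is near $L$. By connectivity of the pants graph, every pants decomposition is near $L$. Hence every curve outside $C$ lies in $L$.
\end{proof}

\section{Cocycles of the vertex groups}\label{sec-elem}

In this section we fix a p.m.p.\ action $\Delta\act Z$ and a cocycle $\rho\colon\Delta\times Z\to\Gamma$ with finite kernel, and we put $\rho_0=\pi\circ\rho$. Our goal is the following.

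\begin{thm}\label{thm-elem}
If $A$ satisfies $(\ast)$, then $\Delta$ is elementary for $\rho$.
\end{thm}

Fix an even number $n>0$ such that $\Delta$ contains the $n$-th power $t_c$ of the Dehn twist about each curve $c$. We put $\cT_c=\langle t_c\rangle\ltimes Z$, $T_c=T_{\langle t_c\rangle}$ and $E_c=E_{\langle t_c\rangle}$, and call $c$ elliptic where $T_c\neq\emptyset$. For a multicurve $\sigma$, let $\Delta_\sigma$ be the subgroup fixing each curve of $\sigma$. Let $\IN(\sigma)$ be the set of IN components of $\Delta_\sigma\ltimes Z$ for $\rho_0$, and put
\[r(\sigma)=\sum_{Q\in\IN(\sigma)}\xi(Q).\]
All these objects depend on $z$. There are countably many of them, so we often argue at a generic point $z$ and omit it from the notation.

\subsection{Active curves}

Let $c\in\Lk(\sigma)$. Consider the sets $U$ on which some subgroupoid of $\cT_c^0$ of infinite type acts trivially on all members of $\IN(\sigma)$. Outside their essential union, we say that $c$ is \emph{active at $\sigma$}.

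By Lemma \ref{lem-red}, the members of $\IN(\sigma\cup c)$ lie in those of $\IN(\sigma)$, and $\cT_c^0$ is locally trivial on them. Where $c$ is active, the two families therefore differ, and so
\begin{equation}\label{eq-drop}
c\text{ is active at }\sigma\quad\Longrightarrow\quad r(\sigma\cup c)<r(\sigma).
\end{equation}

\begin{lem}\label{lem-free}
Let $c$ and $c'$ cross. Let $\cS_c<\cT_c$ and $\cS_{c'}<\cT_{c'}$ be of infinite type on the same set, and put $\cS=\cS_c\vee\cS_{c'}$. Then no restriction of $\cS$ has an amenable normal subgroupoid containing the restriction of $\cS_c$. In particular, $\cS$ is non-amenable.
\end{lem}

\begin{proof}
The elements $t_c$ and $t_{c'}$ generate their free product (\cite[Section 3.5]{fm}). Let $T'$ be its Bass--Serre tree, and let $w$ and $w'$ be the vertices fixed by $t_c$ and $t_{c'}$. The group $\langle t_c\rangle$ permutes the directions at $w$ freely. So, on any set of positive measure, the constant map $\delta_w$ is the only $\cS_c$-invariant map into $M(\overline{T'})$ (compare \cite[Lemma 5.6]{kida-ex}). An amenable normal subgroupoid containing $\cS_c$ would have $\delta_w$ as its unique invariant map, and $\delta_w$ would then be $\cS$-invariant. But $\cS_{c'}$ preserves only $\delta_{w'}$.
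\end{proof}

\begin{lem}\label{lem-active}
A curve $c\in\Lk(\sigma)$ is active at $\sigma$ a.e.\ on a set $U$ in each of the following cases.
\begin{enumerate}
\item[(a)] The kernel of $\rho_0$ in $\Delta_\sigma\ltimes Z$ is amenable on $U$.
\item[(b)] Some $c'\in\Lk(\sigma)$ crosses $c$ and satisfies $T_c\cap T_{c'}\neq\emptyset$ on $U$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (a), choose any $c'\in\Lk(\sigma)$ crossing $c$. Suppose that, after shrinking $U$, some $\cS_c<\cT_c^0$ of infinite type on $U$ is trivial on $\IN(\sigma)$. Let $\cS_{c'}$ be the restriction of $\cT^0_{c'}$ to $U$.

In case (b), shrink $U$ so that each of these two groupoids preserves a fixed finite set containing a common vertex $v$. Replace them by their stabilizers of $v$, which are still of infinite type. Since $\pi$ is injective on the stabilizer of $v$, in both cases $\rho_0$ has amenable kernel on $\cS=\cS_c\vee\cS_{c'}$.

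By Lemma \ref{lem-red} (i), $\cS_c$ is locally trivial on the IN components of $\cS$. Now Lemma \ref{lem-red} (iii) contradicts Lemma \ref{lem-free}.
\end{proof}

As a first application, we obtain the version of Gurieva's theorem \cite{gurieva} needed later.

\begin{prop}\label{prop-std}
If $\ker\rho_0$ is amenable, then there is a Borel map $\Phi\colon Z\to\Mod^*(S)$ with $\rho_0(\gamma,z)=\Phi(\gamma z)\gamma\Phi(z)^{-1}$ for all $\gamma\in\Delta$ and a.e.\ $z$. This applies whenever $\Delta$ is elementary.
\end{prop}

\begin{proof}
The last assertion follows from (T4). By Lemma \ref{lem-active} (a), every curve of $\Lk(\sigma)$ is active at $\sigma$, for every $\sigma$. Since $0\leq r\leq\xi$, the implication (\ref{eq-drop}) forces $r(\sigma)=\xi-|\sigma|$. Thus $\IN(c)$ is the set of components of $S_{\phi(c)}$ for a unique curve $\phi(c)$. Locally, the values of $\rho_0$ on $\cT_c^0$ are powers of the twist about $\phi(c)$. They are not all trivial because $c$ is active at $\emptyset$.

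Let $c\neq c'$ be disjoint. Then these values locally fix $\phi(c')$, so $\phi(c)$ and $\phi(c')$ do not cross. Moreover $\phi(c)\neq\phi(c')$, because $c'$ is active at $c$ while $\cT^0_{c'}$ is locally trivial on $\IN(c')$.

Let $c$ and $c'$ cross. If $\phi(c)=\phi(c')$, then suitable restrictions of $\cT_c^0$ and $\cT^0_{c'}$ generate a groupoid mapping to a cyclic group with amenable kernel. This contradicts Lemma \ref{lem-free}.

So $\phi$ is an injective simplicial map of the curve complex into itself. Every such map is induced by a unique element $\Phi(z)$ of $\Mod^*(S)$ (\cite{shackleton}). The formula follows from the equivariance of $\IN$.
\end{proof}

\subsection{Subgroups of segment stabilizers}

The rank of an abelian group is not a measure equivalence invariant. The next lemma recovers it from activity.

\begin{lem}\label{lem-rank}
Let $\sigma$ be a multicurve with $\xi-2$ curves, let $c,c'\in\Lk(\sigma)$ cross, and put $B=\sigma\cup\{c,c'\}$. Let $\kappa$ be a multicurve with $B\subset\Lk(\kappa)$. Suppose that the following hold on a set of positive measure.
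\begin{enumerate}
\item[(1)] $r(\kappa\cup b)\geq\xi-2$ for each $b\in B$.
\item[(2)] For distinct disjoint $b,b'\in B$, either $b'$ is active at $\kappa\cup b$ or $b$ is active at $\kappa\cup b'$.
\item[(3)] For some ordering $c_1,\ldots,c_{\xi-2}$ of $\sigma$, each $c_i$ is active at $\kappa\cup\{c_1,\ldots,c_{i-1}\}$.
\item[(4)] The tree $\bigcap_{b\in B}T_b$ contains two adjacent edges.
\end{enumerate}
Then $(\ast)$ fails.
\end{lem}

\begin{proof}
Pass to a subset $U$ of positive measure on which the two edges and the finitely many reduction data involved are constant, and on which the relevant local statements hold. For $b\in B$, let $\cS_b$ be the subgroupoid of $\cT_b^0$ on $U$ fixing both edges. It is of infinite type. Let $G_b$ be the group generated by $\rho_0(\cS_b)$. All the groups $G_b$ lie in the stabilizer of two distinct labels, which is conjugate to $A\cap\gamma A\gamma^{-1}$ for some $\gamma\notin A$.

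We claim that $G_b$ and $G_{b'}$ commute if $b\neq b'$ are disjoint. Such a pair exists only if $\xi\geq3$. By equivariance, $G_{b'}$ fixes the canonical reduction system of $\cT_b$, and vice versa. If $\cT_b$ has no irreducible component, then $G_b$ consists of multitwists about that system, and the claim follows.

So suppose that $\cT_b$ and $\cT_{b'}$ have irreducible components $R$ and $R'$. By Lemma \ref{lem-red} (ii), $R$ is disjoint from the members of $\IN(\kappa\cup b)$. By (1), it follows that $\xi(R)=1$, that $R$ is cut off by a single curve, and that $\IN(\kappa\cup b)=\{S\setminus R\}$. Hence $G_b$ is supported in $R$. The same holds for $b'$ and $R'$. The curve cutting off $R'$ is fixed by $\cT_b^0$ on $U$, and so misses $R$. Thus $R$ and $R'$ are disjoint or equal. Equality would give $\IN(\kappa\cup b)=\IN(\kappa\cup b')$, contrary to (2). The claim is proved.

By (3), some $h_i\in G_{c_i}$ acts non-trivially, and hence with infinite order, on a member of $\IN(\kappa\cup\{c_1,\ldots,c_{i-1}\})$. The elements $h_1,\ldots,h_{i-1}$ act trivially there by Lemma \ref{lem-red} (ii). So the $h_i$ generate $\ZZ^{\xi-2}$.

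The cocycle $\rho_0$ has finite kernel on $\cS_c\vee\cS_{c'}$, so $\langle G_c,G_{c'}\rangle$ is non-amenable by Lemma \ref{lem-free}. By the Tits alternative \cite{ivanov}, it contains $\FF_2$. This subgroup commutes with the $h_i$ and has trivial center. We obtain $\FF_2\times\ZZ^{\xi-2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-elem}}

We divide $Z$ into two invariant sets.

\medskip
\noindent\emph{Case 1: some curve is not elliptic.} We show that the set of elliptic curves is closed. Otherwise there are a set $B=\sigma\cup\{c,c'\}$ of elliptic curves with $|\sigma|=\xi-2$ and a non-elliptic curve $a\in\Lk(\sigma)$ adjacent to $c$ and $c'$. The curves $c$ and $c'$ cross because $\Lk(\sigma)$ has no triangles.

The group $\Delta_a$ preserves $E_a$. By (T4), $\rho_0$ has amenable kernel on $\Delta_a\ltimes Z$ over the set where $a$ is not elliptic. By Lemma \ref{lem-active} (a), for each multicurve $\tau\ni a$, every curve of $\Lk(\tau)$ is active at $\tau$. Hence $r(\tau)\geq\xi-|\tau|$. So conditions (1)--(3) of Lemma \ref{lem-rank} hold with $\kappa=\{a\}$. For $b\in B$, the twist $t_b$ preserves $E_a$, so by (T2) the trees $T_b$ share a ray. This contradicts $(\ast)$.

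By Proposition \ref{prop-closed}, the non-elliptic curves span a connected graph. If two of them, $a$ and $a'$, are disjoint, then $E_a=E_{a'}$ by (T1) and maximality. Thus $E_a$ does not depend on $a$, and it is $\Delta$-invariant.

\medskip
\noindent\emph{Case 2: all curves are elliptic.} By (T3), the trees of disjoint curves intersect.

\begin{claim}\label{claim-active}
If $b$ lies in a component of $S_\tau$ of complexity at least two, then $b$ is active at $\tau$.
\end{claim}

\begin{proof}
Enlarge $\tau$ to a multicurve $\sigma$ such that $S_\sigma$ has a single component, of complexity two and containing $b$. The graph $\Lk(\sigma)$ has no cycle of length three or four (see \cite[Lemma 6.1]{wright}). So Lemma \ref{lem-local} applies to the set consisting of $b$ and its neighbors. The curves $b'\in\Lk(\sigma)$ crossing $b$ therefore span a connected graph, and the union of their trees $T_{b'}$ is a subtree. It is $t_b$-invariant, so it meets $T_b$ by (T3). Now apply Lemma \ref{lem-active} (b).
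\end{proof}

Suppose next that $S_\tau$ has at least two components. Choose crossing curves $b,b'$ in one and crossing curves $c,c'$ in another. If $T_b$ and $T_{b'}$ are disjoint, then both $T_c$ and $T_{c'}$ contain the path joining them. So $b$ or $c$ is active at $\tau$. Together with the claim, this shows that some curve is active at $\tau$ whenever $|\tau|\leq\xi-2$. By (\ref{eq-drop}), we have $r(\tau)\geq\xi-1-|\tau|$.

If $0<|\tau|<\xi$, choose $b\in\tau$ on the boundary of a component of $S_\tau$. Then $b$ is active at $\tau\setminus b$ by Claim \ref{claim-active}. By induction, $\tau$ can be ordered so that each curve is active at the set of its predecessors. Hence conditions (1)--(3) of Lemma \ref{lem-rank} hold for every $B$ as in that lemma, with $\kappa=\emptyset$. By $(\ast)$, the tree
\[J_B=\bigcap_{b\in B}T_b\]
has at most one edge. If a curve $a$ is disjoint from all curves of $B$, then $J_B$ is finite and $t_a$-invariant, and so $J_B\subset T_a$.

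It follows that for each edge $\varepsilon$ of $T$, the set of curves $c$ with $\varepsilon\subset T_c$ is closed. By Proposition \ref{prop-closed}, all trees $T_c$ not containing $\varepsilon$ lie on the same side of $\varepsilon$. Thus the trees $T_c$ intersect pairwise, and any finitely many of them have a common vertex. Since $J_B$ is finite, $\bigcap_cT_c$ is finite and non-empty. It is $\Delta$-invariant, so $\Delta$ is elliptic. \qed

\section{Orbit equivalence rigidity}\label{sec-oe}

Theorem \ref{thm-main} follows from Theorem \ref{thm-elem} and the next result, in which $(\ast)$ plays no role.

\begin{thm}\label{thm-oe}
Let $A$ have infinite index in $\Delta$. Suppose that $\Delta$ is elementary for every cocycle into $\Gamma$ with finite kernel, over every p.m.p.\ action. Then the conclusion of Theorem \ref{thm-main} holds.
\end{thm}

We keep these assumptions until the end of Section \ref{sec-coam}. Let $\alpha\colon\Gamma\times X\to\Lambda$ be the OE cocycle. Let $\Gamma\times\Lambda$ act on $\Sigma=X\times\Lambda$ by
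\[(\gamma,\lambda')(x,\lambda)=(\gamma x,\alpha(\gamma,x)\lambda\lambda'^{-1}).\]
Both groups have covolume one. Changing the fundamental domain of $\Lambda$ replaces $\alpha$ by a cohomologous cocycle. Following Furman \cite{furman}, we form the self-coupling
\[\Omega=(\Sigma\times\Sigma)/\Lambda\cong X\times\Lambda\times X\]
of $\Gamma$. The measures on $\Sigma$ and $\Omega$ are denoted by $m$. For $H<\Gamma$, let $\Omega_H$ be the finite part of the diagonal action of $H$ on $\Omega$. The \emph{virtual centralizer} of $H$ is the group of elements centralizing a finite index subgroup of $H$.

Aperiodicity will be used in the following form: an equivariant map from an aperiodic action to a countable set is constant. The next lemma is in the spirit of the untwisting arguments of \cite{furman} and \cite{popa}.

\begin{lem}\label{lem-untwist}
Let $H<\Gamma$ act aperiodically on $X$, with $m(\Omega_H)>0$. Let $C$ be the virtual centralizer of $H$ in $\Gamma$. After replacing $\alpha$ by a cohomologous cocycle, there are a subgroup $K<\Lambda$ and a homomorphism $\delta\colon H\to N_\Lambda(K)/K$ such that
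\[\alpha(h,x)\in\delta(h)\quad(h\in H),\qquad \Omega_H=X\times K\times X,\]
and $X\times K$ is a measure equivalence coupling of $C$ and $K$. If $C$ is trivial, then so is $K$.
\end{lem}

\begin{proof}
Let $R\subset\Sigma\times\Sigma$ be the preimage of $\Omega_H$. It is symmetric. The set $\Omega_H$ is exhausted by invariant sets whose fibers over $X\times X$ have bounded cardinality. For two such sets $B$ and $B'$, the triples $(s,s',s'')$ with $[s,s']\in B$ and $[s',s'']\in B'$ form an $H$-invariant subset of $\Sigma^3/\Lambda$ of finite measure. Pushing this measure forward by $[s,s'']$ gives a finite, invariant, absolutely continuous measure on $\Omega$, which must be carried by $\Omega_H$. Thus $R$ is transitive a.e.

For a.e.\ $(s,s')\in R$, the sections of $R$ at $s$ and $s'$ therefore agree. So $R=\bigsqcup_{j\in J}\Sigma_j\times\Sigma_j$ for a countable family of disjoint non-null sets $\Sigma_j$. They are permuted by $H\times\Lambda$, and they cover $\Sigma$ by ergodicity. The induced map $X\to J/\Lambda$ is constant by aperiodicity, so $\Lambda$ is transitive on $J$.

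Fix one of these sets $\Sigma_0$, and let $K$ be its stabilizer in $\Lambda$. Choose the fundamental domain of $\Lambda$ inside $\Sigma_0$, so that $\Sigma_0=X\times K$. The action of $H$ on $J=\Lambda/K$ commutes with $\Lambda$, and this gives $\delta$.

The group $C\times\{e\}$ preserves $\Omega_H$, so $C$ preserves $\Sigma_0$. Conversely, suppose that $\gamma\Sigma_0\cap\Sigma_0$ is non-null. Then $m((\gamma,e)B\cap B)>0$ for some $H$-invariant set $B$ of finite measure. As a function of $\gamma$, this quantity vanishes at infinity and is invariant under conjugation by $H$. Hence $\gamma\in C$. Thus $C$ has covolume at most one in $\Sigma_0$. Since $m(\Sigma_0)=|K|$, the remaining assertions follow.
\end{proof}

\begin{lem}\label{lem-twisted}
Let $H<\Gamma$, and let $\theta\colon H\to\Gamma$ be a homomorphism. If the group $\{(h,\theta(h))\mid h\in H\}$ preserves a set $B\subset\Omega$ with $0<m(B)<\infty$, then $m(\Omega_H)>0$.
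\end{lem}

\begin{proof}
For a.e.\ $s\in\Sigma$, the set $B_s=\{s'\mid[s,s']\in B\}$ has finite measure. We have $B_{hs}=\theta(h)B_s$ and $B_{\lambda s}=\lambda B_s$. So $k([s,s'])=m(B_s\cap B_{s'})$ defines a non-zero $H$-invariant function on $\Omega$. It vanishes at infinity on a.e.\ fiber over $X\times X$. For each $\epsilon>0$, the invariant set $\{k>\epsilon\}$ thus has finite fibers and lies in $\Omega_H$.
\end{proof}

Recall that $A$ is \emph{co-amenable} in $\Delta$ if $\Delta/A$ carries an invariant mean.

\begin{prop}\label{prop-finite}
We have $m(\Omega_{\Delta_i})>0$ for $i=1,2$.
\end{prop}

\begin{proof}[Proof when $A$ is not co-amenable]
Let $Z\subset\Omega$ be a fundamental domain for $\{e\}\times\Gamma$. The condition $(\gamma,\rho(\gamma,z))z\in Z$ defines an action of $\Gamma$ on $Z$ and a cocycle $\rho$ with finite kernel. Identify $\Delta_i$ with $\Delta$, and let $\Phi$ be given by Proposition \ref{prop-std}.

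Suppose that $\Delta$ is not elliptic on a non-null invariant set $U$. For $z\in U$, let $\nu_n(z)$ be the average, over $\zeta\in E_\Delta(z)$, of the uniform probability measure on the first $n$ edges of the ray from $v_1$ to $\zeta$. Then
\begin{equation}\label{eq-reiter}
\|\rho(\gamma,z)\nu_n(z)-\nu_n(\gamma z)\|_1\to0\qquad(\gamma\in\Delta).
\end{equation}
Pass to labels, translate by $\Phi(z)^{-1}$ and average over $U$. We get almost $\Delta$-invariant probability measures on $\Mod^*(S)/A$. Since $\Delta$ has finite index, this set has a $\Mod^*(S)$-invariant mean. That mean gives positive mass to $\Delta/A$, contrary to our assumption.

So there is a $\Delta$-invariant vertex $v(z)$. Let $H<\Delta$ be normal and of finite index in $\Mod^*(S)$. The type of $v(z)$ and the coset $\Delta\Phi(z)$ are $H$-invariant functions of $z$. On a non-null set where they are constant, we can write
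\[v(z)=\varphi(z)v_0,\qquad\Phi(z)=\pi(\varphi(z))\Phi_0\]
with $\varphi(z)\in\Gamma$ and with $v_0$ and $\Phi_0$ fixed. For $h\in H$, the element $\varphi(hz)^{-1}\rho(h,z)\varphi(z)$ fixes $v_0$ and has image $\Phi_0h\Phi_0^{-1}$ under $\pi$. It is therefore independent of $z$ and defines a homomorphism $\theta$. The points $(e,\varphi(z)^{-1})z$ form a set $B$ as in Lemma \ref{lem-twisted}. Hence $\Omega_\Delta=\Omega_H$ is non-null.
\end{proof}

The co-amenable case is proved in Section \ref{sec-coam}.

\begin{proof}[Proof of Theorem \ref{thm-oe}]
Since $A$ has infinite index, a finite index subgroup of $\Delta_i$ fixes only the vertex $v_i$. So the virtual centralizer of $\Delta_i$ in $\Gamma$ lies in $\Delta_i$. It is trivial because non-trivial conjugacy classes of $\Delta$ are infinite.

By Proposition \ref{prop-finite} and Lemma \ref{lem-untwist}, we may assume that $\alpha$ is a homomorphism $\delta_1$ on $\Delta_1$. For the same reason there is a map $\varphi\colon X\to\Lambda$ such that $\varphi(\gamma x)\alpha(\gamma,x)\varphi(x)^{-1}$ is a homomorphism $\delta_2$ on $\Delta_2$. For $a\in A$ we have
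\[\varphi(ax)=\delta_2(a)\varphi(x)\delta_1(a)^{-1},\]
so $\varphi$ is constant by aperiodicity. Hence $\alpha$ is a homomorphism $\delta$ on all of $\Gamma$.

The kernel of $\delta$ preserves the set $X\times\{e\}\subset\Sigma$ and so is finite. Being normal, it lies in the virtual centralizer of $\Delta_1$ and is trivial. The covolume of $\Gamma$ in $\Sigma$ is now $[\Lambda:\delta(\Gamma)]$, so $\delta$ is onto. The set $X\times\{e\}$ is then a common fundamental domain, and it conjugates $\Gamma\act\Sigma/\Lambda$ to $\Lambda\act\Sigma/\Gamma$ along $\delta$.
\end{proof}

\section{Co-amenable subgroups}\label{sec-coam}

We prove Proposition \ref{prop-finite} when $A$ is co-amenable in $\Delta$. The argument above no longer excludes invariant ends, and we use both sides of the coupling.

\subsection{Normalization of the coupling}

The virtual centralizer of $A$ in $\Mod^*(S)$ is trivial. Otherwise some non-trivial element would have co-amenable centralizer, and its conjugacy class would carry an invariant mean. But $\Mod^*(S)$ is acylindrically hyperbolic with no non-trivial finite normal subgroup, and hence is not inner amenable (\cite{dgo}).

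Take any self-coupling of $\Gamma$, with cocycle $\rho$. Proposition \ref{prop-std} gives maps $\Phi_1$ and $\Phi_2$ for $\Delta_1$ and $\Delta_2$. The distribution of $\Phi_1^{-1}\Phi_2$ is invariant under conjugation by $A$, so $\Phi_1=\Phi_2$. Thus $\pi\circ\rho$ is cohomologous to $\pi$ in $\Mod^*(S)$. In the terminology of \cite{kida-ama}, $\Gamma$ is coupling rigid with respect to $(\Mod^*(S),\pi)$. Furman's representation theorem (\cite[Theorem 3.5]{kida-ama}) then gives a homomorphism $\pi'\colon\Lambda\to\Mod^*(S)$ and a map $\Psi\colon\Sigma\to\Mod^*(S)$ with
\[\Psi((\gamma,\lambda)s)=\pi(\gamma)\Psi(s)\pi'(\lambda)^{-1}.\]

The set $\Omega'=\{[s,s']\mid\Psi(s)=\Psi(s')\}$ is non-null. It is invariant under the pairs $(\gamma,\gamma')$ with $\pi(\gamma)=\pi(\gamma')$ and is disjoint from its other translates. Let $Z\subset\Omega'$ be a fundamental domain for $\{e\}\times F$. It has finite measure. We obtain an action $\Gamma\act Z$ and a cocycle $\rho$ with finite kernel such that
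\[\pi(\rho(\gamma,z))=\pi(\gamma).\]
From now on we work with this cocycle.

For $h\in\Delta$ and $v\in V(T)$, let $h_v$ be the lift of $h$ fixing $v$. For $H<\Delta$, put $H_v=\{h_v\mid h\in H\}$. At a point of $\Omega'$, write $v\sim_Hw$ if that point lies in the finite part of $\{(h_v,h_w)\mid h\in H\}$. This definition is symmetric in the two sides of the coupling. The bijection $(z,fw)\mapsto(e,f^{-1})z$ from $Z\times Fw$ onto $\Omega'$ shows that at $z\in Z$,
\[v\sim_Hw\iff w\in T_{H_v}(z).\]
We record four facts.
\begin{enumerate}
\item[(C1)] If $H_v$ is elliptic on a non-null set, then $m(\Omega_{H_v})>0$. This follows from Lemma \ref{lem-twisted}.
\item[(C2)] The label of each edge of $T_{H_v}$ has finite $H$-orbit. Indeed, an invariant finite set of labels integrates to an invariant finite measure on $\Delta/A$.
\item[(C3)] Each ray to a point of $E_{\Delta_i}$ carries infinitely many labels. Otherwise the labels recurring on the exceptional rays would form a $\Delta$-invariant non-empty finite set, and $\Delta/A$ would be finite.
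\item[(C4)] Call the pointwise stabilizer $P<\Delta$ of three distinct labels a \emph{triple stabilizer}. Then $P_v$ is elliptic a.e. Indeed, $P_v$ fixes pointwise the trivalent subtree through $v$ with these three labels. The stabilizer of that subtree in $F$ is free of rank two and commutes with $P_v$. So Lemma \ref{lem-commute} applies.
\end{enumerate}

\subsection{Ellipticity of the edge group}

\begin{lem}\label{lem-edge}
The group $A$ is elliptic on a non-null subset of $Z$.
\end{lem}

\begin{proof}
Let $\mathscr P$ be the set of triple stabilizers under which the label $A$ has infinite orbit.

\medskip
\noindent\emph{Case 1: $\mathscr P\neq\emptyset$.} Let $W\subset T$ be the forest consisting of all vertices and of the edges whose label has finite orbit under some member of $\mathscr P$. Fix a vertex $v$. Its stabilizer $\Delta_v$ is elementary. By (C4) and (T2), the trees $T_{P_v}$ with $P\in\mathscr P$ therefore intersect pairwise. By (C2), they lie in a single connected component $\psi(v)$ of $W$.

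If $[v,v']$ is an edge of $W$, then $P_v$ and $P_{v'}$ are commensurable for some $P\in\mathscr P$. So $\psi$ is constant on the connected components of $W$. Exchanging the two sides of the coupling gives a second such map $\psi'$. If $v\sim_Pw$ with $P\in\mathscr P$, then $w\in\psi(v)$ and $v\in\psi'(w)$. Hence $\psi$ is injective on the set of connected components.

The edge $[v_1,v_2]$ has label $A$ and is not in $W$. Thus $\psi(v_1)$ and $\psi(v_2)$ are disjoint. Both are $A$-invariant because $A$ normalizes $\mathscr P$. By (T3), $A$ is elliptic.

\medskip
\noindent\emph{Case 2: $\mathscr P=\emptyset$.} By conjugation, every triple stabilizer has only finite orbits on $\Delta/A$. So all triple stabilizers are commensurable. Suppose that $A$ is a.e.\ non-elliptic. Then $\emptyset\neq E_{\Delta_i}\subset E_A$ for $i=1,2$. If both inclusions were equalities a.e., then $E_A$ would be $\Gamma$-invariant, and $F$ would be amenable by (T4). So for one of the vertex groups, which we identify with $\Delta$, there is a non-null $A$-invariant set $U$ on which $E_\Delta(z)=\{\zeta(z)\}$ and $E_A(z)$ is the pair of ends of a line $\ell(z)$.

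Fix a triple stabilizer $P<A$. Let $\Delta'$ be the kernel of the modular homomorphism
\[\gamma\mapsto[P:P\cap\gamma P\gamma^{-1}]\big/[\gamma P\gamma^{-1}:P\cap\gamma P\gamma^{-1}]\]
on $\Delta$, and put $A'=A\cap\Delta'$. Then $A'$ is a.e.\ non-elliptic on $U$. Otherwise (T2), (C2) and (C3) would show that $A'$ has finite orbits on three labels, and so is commensurable with $P$. As $A$ normalizes $A'$, the modular homomorphism would be trivial on $A$. This gives $A=A'$, a contradiction.

By (C4) and projection to $\ell$, there is a $P$-invariant vertex $w(z)\in\ell(z)$ for $z\in U$. Choose a non-null $P$-invariant set $U'\subset U$ on which the triple formed by the first three distinct labels of the ray $[w(z),\zeta(z))$ stays in a single $P$-orbit $O$. For $u=\gamma P\in\Delta'/P$ and $z\in\gamma U'$, put
\[w_u(z)=\rho(\gamma,\gamma^{-1}z)w(\gamma^{-1}z),\qquad\ell_u(z)=\rho(\gamma,\gamma^{-1}z)\ell(\gamma^{-1}z).\]
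Call the vertices $w_u(z)$ \emph{marked}. Each line $\ell_u(z)$ has $\zeta(z)$ as an end.

For a marked vertex $w$, the number $n(w)$ of cosets $u$ with $w_u=w$ is finite. Indeed, the triple read from $w$ towards $\zeta$ lies in $\gamma O$ for only finitely many cosets $\gamma P$, since triple stabilizers are commensurable with $P$.

For $z\in U'$, the vertices $w_u(z)$ with $u\in A'/P$ form an $A'$-invariant subset of $\ell(z)$. It is unbounded in both directions, since an extreme point would make $A'$ elliptic. By equivariance, marked vertices are unbounded in both directions on every line $\ell_u$. So each marked vertex has a \emph{parent}, namely the next marked vertex towards $\zeta$, and it has at least one child.

We now use the mass transport principle (see \cite{blps}). For $\gamma\in\Delta'$, the sets $P\gamma P/P$ and $P\gamma^{-1}P/P$ have the same finite cardinality. Hence every $\Delta'$-invariant function $f\geq0$ on $(\Delta'/P)^2$ satisfies $\sum_uf(P,u)=\sum_uf(u,P)$. Let $f(u,u')$ be the integral of $1/(n(w_u)n(w_{u'}))$ over the set where $w_{u'}$ is the parent of $w_u$. We obtain
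\[\int_{U'}\frac{dz}{n(w(z))}=\int_{U'}\frac{\#\{\text{children of }w(z)\}}{n(w(z))}\,dz.\]
So every marked vertex has exactly one child.

If two lines $\ell_u(z)$ were distinct, then the first marked vertex on their common ray would have two children. Hence they all coincide, and $E_{\Delta'}$ has two points on $U'$. Since $\Delta'$ is normal in $\Delta$, we have $E_{\Delta'}\subset E_\Delta$ by (T1). This contradicts $E_\Delta=\{\zeta\}$.
\end{proof}

\subsection{End of the proof of Proposition \ref{prop-finite}}

By (C1), we may assume that $\Delta=\Delta_i$ is a.e.\ non-elliptic. Let $L\subset\Delta/A$ be the set of labels with finite $A$-orbit. By Lemma \ref{lem-edge}, (T2), (C2) and (C3), the set $L$ is infinite. So some triple stabilizer has finite index in $A$, and $A$ is elliptic a.e.\ by (C4).

All but finitely many edges of a ray to $E_\Delta$ then have labels in $L$. By (\ref{eq-reiter}), there are almost invariant probability measures on $\Delta/A$ whose mass on $L$ tends to one. In particular,
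\begin{equation}\label{eq-meet}
\gamma L\cap L\neq\emptyset\qquad\text{for every }\gamma\in\Delta.
\end{equation}

By (C1), Lemma \ref{lem-untwist} applies to $H=A$. Let $C$, $K$ and $\delta$ be as in that lemma. The group $C$ lies in $F$, and it contains $\FF_2$ by the proof of (C4). So $K$ is non-amenable and has a cocycle into $F$ with finite kernel over a p.m.p.\ action. Choose a tuple $\mathbf b\in K^r$ generating a non-amenable subgroup. Its centralizer in $K$ is finite by Lemma \ref{lem-commute} and (T4).

Let $A$ act on $X\times K^r$ through conjugation by $\alpha$. The finite part of this action is the whole space. Indeed, let $B\subset X\times K\times X$ be an invariant set whose fibers $B(x,x')$ have bounded cardinality. The function
\[(x,\mathbf k)\mapsto\mu\{x'\mid\text{all entries of }\mathbf k\text{ lie in }B(x,x')B(x,x')^{-1}\}\]
is invariant and integrable, and it tends to one as $B$ increases to $\Omega_A$.

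Hence there is an equivariant map $x\mapsto O(x)$ into the non-empty finite subsets of the $N_\Lambda(K)$-conjugacy class of $\mathbf b$. The $K$-orbit of $O(x)$ is equivariant for the action of $A$ through $\delta$, and so is constant by aperiodicity. After changing $\alpha$ by a $K$-valued coboundary, $O$ itself is constant. Its stabilizer $K_0$ in $K$ is finite. For each $a\in A$, the values of $\alpha(a,\cdot)$ normalize $K_0$ and lie in a single coset of $K_0$.

Suppose $\gamma A\in L$. Then $A\cap\gamma A\gamma^{-1}$ has finite index in $A$, and for $a$ in this group,
\[\alpha(\gamma^{-1},ax)=\alpha(\gamma^{-1}a\gamma,\gamma^{-1}x)\,\alpha(\gamma^{-1},x)\,\alpha(a,x)^{-1}.\]
By aperiodicity, the double coset $K_0\alpha(\gamma^{-1},x)K_0$ is constant. So each of $\alpha(\gamma^{\pm1},\cdot)$ takes at most $|K_0|^2$ values.

By (\ref{eq-meet}), every $\gamma\in\Delta$ has the form $\gamma_1\gamma_2^{-1}$ with $\gamma_1A,\gamma_2A\in L$. So $\alpha(\gamma,\cdot)$ takes at most $|K_0|^4$ values. For $D=X\times\{e\}\times X$, we conclude that
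\[m((\gamma,\gamma)D\cap D)\geq|K_0|^{-4}\qquad(\gamma\in\Delta).\]
The vector of least norm in the closed convex hull of the $\Delta$-orbit of $1_D$ in $L^2(\Omega)$ is therefore non-zero and invariant. Thus $m(\Omega_\Delta)>0$. \qed

\section{Subgroups for which rigidity fails}\label{sec-ex}

\subsection{Proof of Theorem \ref{thm-sharp}}

We first find a finite index subgroup $\Delta$ and an epimorphism $q$ from $\Delta$ onto a non-abelian free group $Q$, whose kernel $N$ contains no $\ZZ^\xi$. Write $S_{g,p}$ for the surface of type $(g,p)$ and $\PMod$ for the pure mapping class group. We use the Birman exact sequence and the Birman--Hilden homomorphism (see \cite{fm}).
\begin{itemize}
\item If $g=0$, take the forgetful map $\PMod(S)\to\PMod(S_{0,4})\cong\FF_2$.
\item If $g=1$, restrict $\PMod(S)\to\Mod(S_{1,1})\cong SL(2,\ZZ)$ to the preimage of a free subgroup of finite index.
\item If $g=2$, restrict $\PMod(S)\to\Mod(S_{2,0})\to\Mod(S_{0,6})$ to the preimage of $\PMod(S_{0,6})$, and compose with the forgetful map onto $\PMod(S_{0,4})$.
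\end{itemize}
In each case $N$ has a subnormal series with $\xi-1$ infinite factors, each of which is a free group or a hyperbolic surface group. So abelian subgroups of $N$ have rank at most $\xi-1$.

Write $Q=B\ast\langle b\rangle$ and put $A=q^{-1}(B)$. The group $B$ is infinite and malnormal in $Q$. So $A\cap\gamma A\gamma^{-1}=N$ for $\gamma\in\Delta\setminus A$, which gives assertion (i).

Let $b_1$ and $b_2$ be the two copies of $b$, and put $t=b_1^{-1}b_2$. Then
\[\Gamma/N=B\ast\langle b_1\rangle\ast\langle b_2\rangle=Q\ast\langle t\rangle,\]
and $\pi$ induces the retraction onto $Q$ that kills $t$. Since $N\cap F$ is trivial, $\Gamma$ is the fiber product $\Delta\times_Q(Q\ast\langle t\rangle)$. Put $D=\bigoplus_{\mathbb N}\ZZ/2\ZZ$ and define
\[\Lambda=\Delta\times_Q(Q\ast D),\]
using the retraction that kills $D$. The group $\Lambda$ maps onto $D$, so it is not finitely generated.

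Let $\Delta\act X_1$ and $Q\ast\langle t\rangle\act X_2$ be non-trivial Bernoulli actions. By Dye's theorem, $D$ has an essentially free p.m.p.\ action on $X_2$ with the same orbits as $t$. The resulting action of $Q\ast D$ is essentially free and has the same orbits as $Q\ast\langle t\rangle$. Its OE cocycle changes only the letters from $D$ in a reduced word, and so respects the retractions onto $Q$.

Hence the coordinatewise actions of $\Gamma$ and $\Lambda$ on $X_1\times X_2$ are essentially free and have the same orbits. The action of $A$ is a product of two weakly mixing actions, so it is aperiodic. This proves assertion (ii). \qed

\subsection{Concluding remarks}

In Theorem \ref{thm-main}, suppose in addition that finitely many conjugates of $A$ have finite intersection. Then $L^\infty(X)\rtimes\Gamma$ has a unique Cartan subalgebra up to unitary conjugacy by Ioana's theorem \cite{ioana}. So the action is even $W^*$-superrigid.

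Theorem \ref{thm-sharp} concerns the exponent in $(\ast)$, and we do not claim that $(\ast)$ is necessary for each individual $A$. For $g\geq3$, we do not decide whether any such condition is needed. If $\Mod(S)$ has property (T), then every cocycle into $\Gamma$ is elliptic on $\Delta$ by \cite{as}, and Theorem \ref{thm-oe} gives rigidity for every $A$ of infinite index. On the other hand, if a finite index subgroup of $\Mod(S)$ maps onto $\FF_2$, then the construction above gives a subgroup $A$ for which rigidity fails.

\end{document}
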